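\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{\bf Proposition}[section]
\newtheorem{lemma}[proposition]{\bf Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{\bf Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\vp}{\mathsf v}
\newcommand{\Ker}{\text{\rm Ker}}
\renewcommand{\t}{\, | \,}

\begin{document}

\title{Long minimal zero-sum sequences over $C_n\oplus C_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction} \label{1}

Let $G=C_n\oplus C_n$ with $n\ge 2$. A minimal zero-sum sequence over $G$ has length at most $2n-1$, and Property {\bf B} asserts that those of length $2n-1$ have a term of multiplicity $n-1$. Gao, Geroldinger and Grynkiewicz \cite{GGG} showed that this property is multiplicative (see also \cite{Gr, GG, BHS}), and Reiher \cite{Re} proved it for primes, so it holds for all $n$. We prove the following two results, which deal with all lengths down to about $5n/3$.

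\medskip
{\bf Theorem.} {\it Let $\varepsilon>0$, let $n$ be sufficiently large in terms of $\varepsilon$, and let $S$ be a sequence over $G=C_n\oplus C_n$ of length $|S|=2n-1-k\ge(\frac53+\varepsilon)n$. Then $S$ is a minimal zero-sum sequence if and only if
\[
S=\prod_{\nu=1}^{|S|}(x_\nu e_1+y_\nu e_2)
\]
for a basis $(e_1,e_2)$ of $G$ and integers $x_\nu,y_\nu$ such that
\begin{enumerate}
\item[(a)] $\sum x_\nu\equiv 0 \bmod n$, \ $\sum y_\nu=n$ \ and \ $\sum|y_\nu|<2n$, and
\item[(b)] $1\le\sum_{\nu\in I}x_\nu\le n-1$ for every nonempty set $I$ with $\sum_{\nu\in I}y_\nu=0$.
\end{enumerate}
This representation can be chosen so that $e_1$ has multiplicity at least $n-1-3k$ in $S$. The constant $\frac53$ is optimal: for infinitely many $n$, there is a minimal zero-sum sequence of length $\frac{5n+2}3$ which has no representation satisfying {\rm (a)}.}

\medskip
{\bf Corollary.} {\it Let $S$ be a minimal zero-sum sequence of length $2n-1-k$ over $C_n\oplus C_n$.
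\begin{enumerate}
\item[1.] If $n$ exceeds an absolute constant, then $S$ has a term of multiplicity at least $n-1-3k$. This bound is best possible for every $k\le\frac{2n-6}{11}$.
\item[2.] There is an absolute constant $c>0$ such that, for every $n\ge2$ and $k\le cn$, the sequence $S$ has a representation satisfying {\rm (a)} and {\rm (b)} in which $\sum|y_\nu|\le n+2k$ and $e_1$ has multiplicity at least $n-1-3k$.
\end{enumerate}}

\medskip
Property {\bf B} is the case $k=0$. The Theorem says that a long sequence can be minimal only for a reason that is visible over the integers. It is thus a rank two counterpart of the theorem of Savchev and Chen \cite{SC} and Yuan \cite{Yu} for cyclic groups (see \cite{SC2} for $C_2\oplus C_{2n}$), while the Corollary corresponds to the multiplicity bound of Bovey, Erd\H{o}s and Niven \cite{BEN}. In contrast to the cyclic case, negative $y_\nu$ cannot be avoided.

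The proof of the Theorem treats prime and composite $n$ alike and does not use Property {\bf B}. It contains a compactness argument, so we give no explicit bound for $n$. We leave open whether the exact threshold for the length is $\frac53n+1$.

Section \ref{2} contains the notation and the results that we quote, and Section \ref{3} contains the exact combinatorial arguments. In Section \ref{4}, we reduce to the case that almost all terms of $S$ have bounded coordinates. The subsums of these terms fill a polygon, which is studied in Section \ref{5}. The Theorem is proved in Section \ref{6}, and the Corollary in Section \ref{7}.

\section{Preliminaries} \label{2}

We follow the notation of \cite{GGG, GH}. Throughout, $G=C_n\oplus C_n$ and $[a,b]=\{x\in\Z\mid a\le x\le b\}$. Sequences are unordered and written multiplicatively, and $T\t S$ means that $T$ is a subsequence of $S$. Different occurrences of an element count as different terms. We write $\sigma(S)$ for the sum of $S$, $\vp_g(S)$ for the multiplicity of $g$, $\mathsf h(S)$ for the largest multiplicity, and $\Sigma_0(S)$ for the set of all subsums, the empty one included. The set of minimal zero-sum sequences over $G$ is $\A(G)$, and $\mathsf D$ denotes the Davenport constant.

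A {\it character} is a homomorphism $\chi\colon G\to\Z/n\Z$, and $\bar\chi(g)$ is the least absolute residue of $\chi(g)$. A {\it lift} $y$ of $\chi$ on a sequence assigns to each term $g$ an integer in the class $\chi(g)$, called its {\it height}. Equal terms may have different heights. For a subsequence $T$, we let $y(T)$, $y^+(T)$, $y^-(T)$ and $|y|(T)$ be the sums of $y$, $\max\{y,0\}$, $\max\{-y,0\}$ and $|y|$ over its terms. A {\it unit} is a term of height $1$.

\begin{lemma} \label{2.1}
\begin{enumerate}
\item[1.] $\mathsf D(C_{n_1}\oplus C_{n_2})=n_1+n_2-1$ for $n_1\t n_2$. In particular, proper subgroups and proper quotients of $G$ have Davenport constant less than $3n/2$.
\item[2.] A zero-sum free sequence $T$ over $C_n$ with $|T|>n/2$ has the form $T=\prod(x_\nu e)$, where $e$ is a generator, $x_\nu\in\N$, $L=\sum x_\nu<n$ and $\Sigma_0(T)=[0,L]e$.
\item[3.] Every $S\in\A(G)$ of length $2n-1$ has the form $e_1^{n-1}\prod_{\nu=1}^n(x_\nu e_1+e_2)$ for a basis $(e_1,e_2)$.
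\end{enumerate}
\end{lemma}

\begin{proof}
1. See \cite[Theorem 5.8.3]{GH}. \ 2. See \cite{SC}. \ 3. This is Property {\bf B}; see \cite{GGG, Gr, Re}. We use it only for small $n$ in the Corollary.
\end{proof}

\begin{definition} \label{2.2}
A {\it standard representation} of $S$ consists of a basis $(e_1,e_2)$ and lifts $x,y$ of the two coordinates which satisfy (a) and (b). We then put $j=y^-(S)$ and let $S_0$ be the subsequence of terms of height $0$. For $T\t S$, we let $\Delta(T)$ be the sum of $|y|-1$ over the terms of $T$ of nonzero height.
\end{definition}

Since $|y|(S)=n+2j$, the inequality in (a) says that $j<n/2$. Hence every zero-sum subsequence has height $0$ or $n$, and by (b) either it or its complement is empty. So a sequence with a standard representation lies in $\A(G)$. Moreover, the terms of $S_0$ have $x\ge1$, and $x(S_0)\le n-1$. For $|S|=2n-1-k$, we obtain
\begin{equation} \label{count}
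|S_0|=n-1-k-2j+\Delta(S) \qquad\text{and}\qquad \vp_{e_1}(S)\ge 2|S_0|-x(S_0).
\end{equation}

\section{Preparatory Results} \label{3}

The first two lemmas provide lifts for terms about which nothing is known in advance.

\begin{lemma} \label{3.1}
Let $S=ME\in\A(G)$ and fix a basis of $G$. Let $y$ be a lift of the second coordinate on $S$ with $y(S)=n$ and $y^-(S)<n/2$, and let $x$ be a lift of the first coordinate on $M$. Put $s_0=y^-(E)$ and $\mathcal I=[-\min\{y^-(M),y^+(E)\},s_0]$. Suppose that, for each $s\in\mathcal I$, the set
\[
X(s)=\{x(T)\mid T\t M,\ y(T)=s\}
\]
is a nonempty interval $[\lambda_-(s),\lambda_+(s)]$, that $\lambda_-(0)=0$, and that
\begin{equation} \label{square}
\begin{aligned}
\lambda_+(s_1)+\lambda_+(s_2)-\lambda_-(s_0)-\lambda_-(s_3)&\ge n,\\
\lambda_+(s_0)+\lambda_+(s_3)-\lambda_-(s_1)-\lambda_-(s_2)&\ge n
\end{aligned}
\end{equation}
whenever $s_1,s_2,s_3\in\mathcal I$ and $s_0+s_3=s_1+s_2$. Then $x$ can be extended to $S$ so as to give a standard representation.
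\end{lemma}

\begin{proof}
Let $J\t E$ with $y(J)\le y^-(M)$, so that $-y(J)\in\mathcal I$. A nonempty subsequence of $S$ of height $0$ is proper, and hence has nonzero sum. Therefore the class of the first coordinate of $\sigma(J)$ contains a unique integer $f(J)$ with
\[
f(J)+X(-y(J))\subset[0,n-1],
\]
and $f(J)=0$ if $J$ is empty.

Regard $J$ as a set of terms, and write it as the symmetric difference of a set $D$ and the set of terms of $E$ of negative height. Then $-y(J)=s_0-|y|(D)$, so the condition on $J$ reads $|y|(D)\le y^-(S)$ and is inherited by subsets of $D$. Put $F(D)=f(J)$. If $D$ is the disjoint union of $D_1$ and $D_2$, then $F(D)+F(\emptyset)-F(D_1)-F(D_2)$ is a multiple of $n$, and by \eqref{square} its absolute value is less than $n$. So it vanishes, and $F(D)-F(\emptyset)$ is additive in $D$. This means that there is a lift $x$ on $E$ for which $f(J)-x(J)$ is constant; on terms with $|y|>y^-(S)$ the lift is arbitrary. The empty $J$ shows that the constant is $0$, and (b) follows.
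\end{proof}

\begin{lemma} \label{3.2}
Let $(e_1,e_2)$ be a basis, let $a,b<n/3$ be positive integers, and let $E$ be a sequence with $\sigma(E)=ae_1+be_2$. Suppose that every subsum of $E$ has its first coordinate in $[0,a]$ or its second coordinate in $[0,b]$, modulo $n$. Let $x,y$ be the lifts by least absolute residues. Then $x(E)=a$ and $x^-(E)\le a$, or else $y(E)=b$ and $y^-(E)\le b$.
\end{lemma}

\begin{proof}
Let $\bar x(J)$ and $\bar y(J)$ be the least absolute residues of the coordinates of $\sigma(J)$. Call $W\t E$ {\it far} if $|\bar y(W)|>b$. Then $\xi=\bar x(W)\in[0,a]$. For $J\t W^{-1}E$, the numbers $\bar y(J)$ and $\bar y(JW)$ are not both in $[0,b]$, whence $\bar x(J)\in[-\xi,a]$. As $3a<n$, it follows that $\bar x$ is additive on $W^{-1}E$, that is, $\bar x(J)=x(J)$ there. Thus $x(W^{-1}E)=a-\xi$ and $x^-(W^{-1}E)\le a$. Consequently, if some far $W$ has $x(W)=\bar x(W)$, then $x(E)=a$; and if also $x^-(W)=0$, we are done.

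This applies if a single term is far. So we may assume that all terms have $|y|\le b$ and, by symmetry, $|x|\le a$. If $y^-(E)>b$, choose $W$ among the terms of negative height with $-2b\le y(W)<-b$. Then $W$ is far, and all its subsequences have $\bar x\in[0,a]$. Hence $\bar x$ is additive on $W$, and we are done again. So we may assume $y^-(E)\le b$ and, by symmetry, $x^-(E)\le a$. If now $y(E)\ne b$, then $y(E)>3b$, and there are disjoint $W,W'$ with heights in $[b+1,2b]$. Both are far, and $W\t W'^{-1}E$ gives $x(W)=\bar x(W)$. Thus $x(E)=a$.
\end{proof}

Next we prove the inequality behind the bound $n-1-3k$.

\begin{lemma} \label{3.3}
Let $T$ be a sequence over $\Z^2$ such that no nonempty subsum has $x\le0$ and $y\le0$. Then, with sums taken over the terms of $T$,
\[
\sum_{y<0}(x-1)+\sum_{x<0}(y-1)\ge\min\{x^-(T),y^-(T)\}.
\]
\end{lemma}

\begin{proof}
We use induction on $|T|$. All summands are nonnegative, so we may assume that there are terms $(u,-d)$ and $(-d',v)$ with $u,v,d,d'\in\N$. Replacing them by their sum preserves the hypothesis. If both coordinates of the sum are nonnegative, then the left side drops by $u+v-2\ge d+d'-1$, and the right side by at most $\max\{d,d'\}$. Otherwise we may assume that $v<d$ and $u>d'$. Then the left side drops by $d'+v-1$, and the right side by at most $\max\{d',v\}$.
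\end{proof}

\begin{proposition} \label{3.4}
Let $|S|=2n-1-k$, and suppose that $S$ has a standard representation with $|S_0|>150\min\{\Delta(S),3j\}$. Then $S$ has a standard representation with $j\le k$ and $\vp_{e_1}(S)\ge n-1-2k-j$.
\end{proposition}

\begin{proof}
Write $\Delta=\Delta(S)$. It suffices to find a standard representation with
\begin{equation} \label{key}
x(S_0)+3j-\Delta\le n-1.
\end{equation}
Indeed, \eqref{count} then gives $0\le x(S_0)-|S_0|\le k-j$ and $\vp_{e_1}(S)\ge|S_0|-(k-j)\ge n-1-2k-j$.

If $\Delta\ge3j$, then \eqref{key} is clear. So let $\Delta<3j$, whence $150\Delta<|S_0|<n$. There are at least $n+j-2\Delta\ge2j$ units. Replacing $e_2$ by $e_2+ce_1$ and $x$ by $x-cy$, we may assume that the $j$-th smallest value of $x$ on the units is $0$. A subsequence of height $-d\le0$ contains at most $j-d$ units. So it can be completed to height $0$ by units with $x\le0$, and also by units with $x\ge0$. Thus
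\begin{equation} \label{quadrant}
1\le x(T)\le n-1\quad\text{for all nonempty }T\t S\text{ with }y(T)\le0.
\end{equation}
A term of height greater than $j$ occurs in no such $T$, and if there is one, we alter its value of $x$ so that $x(S)=n$.

Let $N$ consist of the terms of negative height, and let $P_+$ and $P_-$ consist of the terms of positive height with $x>0$ and $x<0$, respectively. Put
\[
A=x(N),\qquad j'=x^-(S),\qquad X=\max\{x(J)\mid J\t P_+,\ y(J)\le j\}.
\]
By \eqref{quadrant}, $x(S_0)+A+X\le n-1$. So \eqref{key} follows from
\begin{equation} \label{goal}
A+X+\Delta\ge3j.
\end{equation}
We have $A+\Delta(N)=j+\sum_N(x-1)\ge j$, and Lemma \ref{3.3} gives
\begin{equation} \label{neg}
A+\Delta(N)+\Delta(P_-)\ge j+\min\{j,j'\}.
\end{equation}
Suppose that $R\t P_+$, that $J\t R$ is maximal with $y(J)\le j$, and that $i=|R|-|J|$. Each term of $J^{-1}R$ has $y-1\ge j-y(J)$, so
\begin{equation} \label{knap}
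X+\Delta(R)\ge\sum_J(x+y-1)+i\,(j-y(J)).
\end{equation}

\smallskip\noindent
CASE 1: \ $x(S)=n$.

Taking complements shows that \eqref{quadrant} also holds with $x$ and $y$ interchanged. If $j'<j$, the interchange therefore yields a standard representation, and \eqref{neg} and \eqref{knap} hold for it as well. So we may assume $1\le j\le j'$. Since $x(S_0NP_+)\ge n$, we have $y(P_+)>j$ by \eqref{quadrant}. Now \eqref{knap} gives $X+\Delta(P_+)\ge j$, and adding \eqref{neg} gives \eqref{goal}.

\smallskip
In the other cases, all terms have height at most $j$.

\smallskip\noindent
CASE 2: \ $x(S)\ge2n$.

Here $x(P_+)\ge 2n-x(S_0)-A>n+X$, while $y(P_+)\le n$ because at least $j$ units have $x\le0$. So the subsequence $R\t P_+$ of terms with $x>y$ satisfies $x(R)-y(R)>X$. In particular, $y(R)>j$. If $i\ge2$ in \eqref{knap}, then $X+\Delta(R)\ge2j$. If $i=1$, then the omitted term $p$ has $x(p)\ge x(R)-X>j$. We then choose a new $J$ containing $p$ and get $X+\Delta(R)\ge j+x(p)-1\ge2j$. In either case \eqref{goal} follows.

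\smallskip\noindent
CASE 3: \ $x(S)\le0$.

Here $j'\ge A+|S_0|$. Assume that \eqref{goal} fails, so that $A<3j$. By \eqref{quadrant}, every $J\t P_-$ with $y(J)\le j$ has $|x(J)|<A$. Fewer than $j$ units lie in $P_-$, so $y(P_-)<j+2\Delta<7j$. Hence $P_-$ splits into at most $13$ such subsequences $J$, and $|S_0|<12A<36j$. This forces $\Delta<j/4$. Order $P_-$ by decreasing $|x|/y$, and let $J$ be the longest initial segment with $y(J)\le j$. As $j'>A$, we have $J\ne P_-$, so $y(J)\ge j-\Delta>3j/4$. The remaining terms thus have $|x|/y<4$ and total height less than $3\Delta$. Therefore $|S_0|\le j'-A<12\Delta$, a contradiction.
\end{proof}

\section{On the Structure of Almost All Terms of $S$} \label{4}

The idea of playing the growth of subsum sets against concentration of the terms goes back to Alon and Dubiner \cite{AD}; see \cite{NV, PZ} for structure theorems of this kind over prime fields. To allow composite $n$, we use the isoperimetric argument of Coulhon and Saloff-Coste \cite{CS} and Bogolyubov's Fourier argument.

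\begin{lemma} \label{4.1}
If $Y$ generates $G$ and $A\subset G$ with $1\le|A|\le n^2/2$, then $|(A+g)\setminus A|\ge\sqrt{|A|}/16$ for some $g\in Y$.
\end{lemma}

\begin{proof}
Put $R=\lceil\sqrt{2|A|}\rceil\le\min\{n,2\sqrt{|A|}\}$. List $Y$ as $g_1,g_2,\ldots$, and let $d_i\le n$ be the index of $\langle g_1,\ldots,g_{i-1}\rangle$ in $\langle g_1,\ldots,g_i\rangle$. The numbers $r_i=\min\{d_i,R\}\ge d_i^{\log R/\log n}$ have product at least $R^2$. Take the shortest initial segment of indices with $\prod r_i\ge R$, followed by a second such segment (or by all remaining indices, if there is none). Each segment has $\sum(r_i-1)\le2R$. The sums $\sum c_ig_i$ over both segments, with $0\le c_i<r_i$, are distinct, and there are at least $2|A|$ of them. As $\sum_{b\in G}|A\cap(A+b)|=|A|^2$, one of these sums $b$ satisfies $|(A+b)\setminus A|\ge|A|/2$. The left side is subadditive in $b$, so some $g_i$ gives at least $|A|/(8R)$.
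\end{proof}

\begin{proposition} \label{4.2}
For every $\delta>0$ there is a $K$ such that, for large $n$, every $S\in\A(G)$ with $|S|\ge1.65n$ has one of the following properties.
\begin{enumerate}
\item[1.] $S$ has a standard representation with $j\le\delta n$.
\item[2.] There are a basis and a subsequence $M$ with $|M|\ge|S|-\delta n$ which, viewed over $\Z^2$ by least absolute residues, is as follows. Its support lies in $[-K,K]^2$ and generates $\Z^2$, each of its terms has multiplicity at least $n/K$, and, for each primitive $u$, its terms in $\N u$ add up to at most $(n+K)u$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may take $\delta$ small, and it suffices to prove the result with an absolute multiple of $\delta$ in place of $\delta$. The word {\it bounded} means bounded in terms of $\delta$, and $c$ denotes various positive constants depending only on $\delta$. Each subsequence called $M$ below omits $O(\delta n)$ terms of $S$, so $|M|>1.6n$. By Lemma \ref{2.1}.1, any $3n/2$ or more terms of $S$ generate $G$.

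\smallskip\noindent
STEP 1: \ Characters which are bounded on almost all terms.

By Lemma \ref{4.1}, as long as $|\Sigma_0(T)|\le n^2/2$, appending a suitable unused term to $T$ increases $\sqrt{|\Sigma_0(T)|}$ by at least $1/40$. So there are disjoint $T_1,T_2,T_3\t S$ of length at most $\lceil\delta n\rceil$ with $|\Sigma_0(T_i)|\ge\theta n^2$, where $\theta=\delta^2/1600$. Let $\nu_i$ be the uniform probability measure on $\Sigma_0(T_i)$. By Parseval's identity, $\sum_\chi|\hat\nu_i(\chi)|^2\le1/\theta$. Hence $\Gamma=\{\chi\mid|\hat\nu_3(\chi)|\ge\theta/8\}$ has bounded size, and $\sum_{\chi\notin\Gamma}|\hat\nu_1\hat\nu_2\hat\nu_3|\le1/8$.

Choose a bounded $Q$ with $2^{-Q/2}|\Gamma|\le1/8$, and then a sufficiently large bounded $K_1$. Call $\chi\in\Gamma$ {\it tame} if $|\bar\chi(g)|\le K_1$ for all but at most $\delta n/|\Gamma|$ terms $g$ outside $T_1T_2T_3$. For each other $\chi\in\Gamma$, choose $Q$ blocks $B$ of at most $n/K_1+1$ terms with $|\bar\chi(\sigma(B))|\ge n/4$. Such a block is either a single term or is obtained by adding up terms with $|\bar\chi|>K_1$ of the same sign. As $K_1$ is large, all blocks can be taken disjoint from each other and from the $T_i$. Let $V$ be the product of the blocks and the $T_i$, so that $|V|\le4\delta n$.

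Let $\nu$ be the convolution of $\nu_1,\nu_2,\nu_3$ and the uniform measures on the sets $\{0,\sigma(B)\}$. By Fourier inversion, $n^2\nu$ differs by at most $1/4$ from the contribution of the tame characters $\chi_1,\ldots,\chi_s$. This contribution has mean $1$ and is constant on the cosets of $\Ker(\phi)$, where $\phi=(\chi_1,\ldots,\chi_s)$. So $\Sigma_0(V)$ contains such a coset.

Put $v(g)=(\bar\chi_1(g),\ldots,\bar\chi_s(g))\in\Z^s$. Discarding $O(\delta n)$ terms of $V^{-1}S$, we obtain a sequence $M$ on which $v$ is bounded and takes each of its values at least $cn$ times. As $S\in\A(G)$,
\begin{equation} \label{miss}
\text{the sums of the nonempty proper subsequences of $M$ miss a coset of $\Ker(\phi)$.}
\end{equation}

\smallskip\noindent
STEP 2: \ Either item 2 holds, or some surjective character has a bounded lift $y$ on some $M$ with $|y|(M)<n$.

Let $\Lambda$ be the lattice generated by the values of $v$ on $M$, and let $r$ be its rank. Reduction modulo $n$ maps $\Lambda$ onto $\phi(G)$, and $|\phi(G)|\ge cn^r$ since the generators are bounded. So $r\le2$, and $r\ge1$ by \eqref{miss}. If $r=2$, then $\Ker(\phi)$ is bounded. In that case we discard rare terms, losing no value of $v$, so that all multiplicities in $M$ are at least $cn$.

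Let $F\subset\Ker(\phi)$ be the group of all sums $\sum c_gg$ with $c_g\in\Z$ and $\sum c_gv(g)=0$, where $g$ runs over the terms of $M$. Then $v(g)\mapsto g+F$ defines an epimorphism $\pi\colon\Lambda\to G/F$. For a large bounded $C$, put
\[
Z^\circ=\Bigl\{\sum c_gv(g)\Bigm| c_g\in\mathbb R,\ C/n\le c_g\le1-C/n\Bigr\}.
\]
Every $\lambda\in Z^\circ\cap\Lambda$ equals $v(T)$ for a nonempty proper $T\t M$: round the total coefficient of each value of $v$, and correct the bounded error by a bounded integer combination. If $r=2$, we can moreover make $\sigma(T)$ any element of the coset $\pi(\lambda)$, since $F$ is bounded and each of its elements comes from a bounded relation.

If $r=1$, let $y\colon\Lambda\to\Z$ be an isomorphism. If $r=2$, suppose first that, for some primitive $u\in\Lambda$, the $v(g)\in\N u$ add up to more than $(p+3C)u$, where $p$ is the order of $\pi(u)$. Then let $y\colon\Lambda\to\Z$ be an epimorphism with kernel $\Z u$. Every integer level of $y$ meeting $Z^\circ$ contains $p$ consecutive lattice points of $Z^\circ$. In both situations, write $y(\Ker(\pi))=n'\Z$. By \eqref{miss}, $Z^\circ$ meets fewer than $n'$ levels, so $cn\le|y|(M)\le n'+O_\delta(1)$. Now $y$ induces an epimorphism $G\to\Z/n'\Z$, whose kernel contains fewer than $n+n/n'$ terms of $M$ by Lemma \ref{2.1}.1. Thus $1.6n\le n+n'+O_\delta(1)$, and $n'\t n$ gives $n'=n$. Deleting boundedly many terms, we get $|y|(M)<n$.

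It remains to treat $r=2$ when there is no such $u$. If $F=0$, then $\pi$ maps a bounded basis of $\Lambda$ to a basis of $G$, and item 2 holds. Suppose $F\ne0$. By Lemma \ref{2.1}.1, there is a nonempty $T$, using at most $95$ percent of the copies of each term of $M$, such that $\lambda=v(T)\in\Ker(\pi)$. No nontrivial nonnegative combination of the $v(g)$ vanishes. Otherwise a bounded integral one would vanish, and repeating it $|F|$ times would give a proper zero-sum subsequence. So the $v(g)$ span a pointed cone, and $\lambda\ne0$. Since $p\ge n/|F|$, we have $0.95(p+3C)<p$, so $\lambda$ is not on a boundary ray. Since $\Ker(\pi)\subset\frac n{|F|}\Lambda$, its distance from the boundary is at least $cn$. Hence $\lambda=\sum c_gv(g)$ with bounded coefficients $c_g\ge c$. We also have such an expression with $0\le c_g\le0.95$, and a convex combination of the two shows that $\lambda\in Z^\circ$. This yields a nonempty proper zero-sum subsequence, a contradiction.

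\smallskip\noindent
STEP 3: \ The case $|y|(M)<n$.

Let $H\cong C_n$ be the kernel of the character, and let $M_0$ consist of the terms of $M$ of height $0$. Then $|M_0|>0.6n$, and Lemma \ref{2.1}.2 gives $\Sigma_0(M_0)=[0,L]e_1$ with $H=\langle e_1\rangle$ and $0.6n<L<n$. More than $0.6n$ terms of $M$ have nonzero height. Changing the sign of $y$ if necessary, we may assume that more than $0.1n$ of them are units.

Let $K_2$ bound the $|y(g)|$ on $M$, and put $K_3=K_2(K_2+1)/\delta$. An {\it exchange} is a pair of disjoint subsequences $T,T'$ of $M_0^{-1}M$ with $|TT'|\le K_2+1$, $y(T)=y(T')$ and $\sigma(T)-\sigma(T')=\xi e_1$, where $K_3<\xi\le n/2$. Select disjoint exchanges until there are $\lceil n/K_3\rceil$ of them or none is left. Their product $W$ has $|y|(W)\le2\delta n$.

Suppose that none is left, and take for $e_2$ a unit of $W^{-1}M$. The first coordinates of all units of $W^{-1}M$ are then bounded. Comparing a term $g$ with $|y(g)|$ units shows the same for all its terms of nonzero height. All but $\delta n$ terms of $M_0$ have first coordinate in $[1,1/\delta]$. After discarding rare terms, $e_1$ and a unit remain, and item 2 holds because $L<n$ and $|y|(M)<n$.

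Otherwise, performing the exchanges one by one shows that $\Sigma_0(M_0W)$ contains a coset of $H$, at a height $y_0$ with $|y_0|\le2\delta n$. Put $M_1=(M_0W)^{-1}M$ and $E=M^{-1}S$. Since $M_1$ has many units, its nonempty proper subsequences attain all heights in $[1-y^-(M_1),y^+(M_1)-1]$. For $J\t E$, let $\bar y(J)$ be the least absolute residue of the character at $\sigma(J)$. Then $-y_0-\bar y(J)$ is not congruent to any of these heights. The empty $J$ gives $y^-(M_1)\le2\delta n$, and so $y^+(M_1)>0.59n$. For general $J$, we get $-2\delta n\le\bar y(J)\le0.42n$. So $\bar y$ is additive on $E$, and it extends $y$ to a lift on $S$ with $j=y^-(S)\le6\delta n$ and $0<y(S)<2n$. Thus $y(S)=n$.

Take any unit for $e_2$, and let $N$ consist of the terms of negative height. Choose a sequence $U$ of $j$ units and, if $j\ge1$, a disjoint sequence $U'$ of $j-1$ units. For each term $t$ of $U$, we have $\sigma(NU't)\in[1,n-1-L]e_1$. So the first coordinates of the terms of $U$ can be lifted into an interval of length less than $L$. We apply Lemma \ref{3.1} with $M_0U$ in place of $M$. Each $X(s)$ is an interval, $\lambda_-$ is convex, $\lambda_+$ is concave, and $\lambda_+-\lambda_-\ge L>n/2$. Hence \eqref{square} holds, and we obtain item 1.
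\end{proof}

\section{On Lattice-Free Zonogons} \label{5}

In this section, $\mu$ is a finitely supported nonnegative weight on $\Z^2\setminus\{0\}$ of total mass $m=2-\kappa>5/3$, and
\[
Z=Z(\mu)=\Bigl\{\sum c_vv\Bigm|0\le c_v\le\mu_v\Bigr\}.
\]
We assume that the support of $\mu$ spans a pointed cone $\C$, that $Z$ has no interior lattice point, and that $\sum_{i\in\N}i\mu_{iu}\le1$ for every primitive $u$. Then $\tau Z$ contains no nonzero lattice point for $0<\tau<1$. We write $\langle f\rangle=\sum\mu_vf(v)$.

Let $(e,t)$ be a basis of $\Z^2$ with $e\in\C$, and let $x,y$ be the coordinates. Let $\alpha$ be the mass on the line $y=0$, and put
\[
w=\langle|y|\rangle,\quad \sigma_x=\langle x\rangle,\quad\sigma_y=\langle y\rangle,\quad j_0=\langle y^-\rangle,\quad j_1=\max\{\langle y^+\rangle-1,0\}.
\]
Order the vectors of the support with $y\ne0$ by increasing {\it slope} $x/y$, and assign to them consecutive parts of the real interval $0<s<w$, of lengths $\mu_v|y(v)|$. Let $q(s)$ be the slope, and $y(s)$ the height, of the vector at $s$. We ignore the finitely many dividing points. As $e\in\C$, the vectors with $y<0$ have strictly smaller slopes than those with $y>0$, so they occupy $s<j_0$.

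The horizontal chord of $Z$ at height $h$ has the endpoints
\[
\lambda_-(h)=\int_{j_0}^{j_0+h}q\qquad\text{and}\qquad\lambda_+(h)=\sigma_x-\lambda_-(\sigma_y-h).
\]
The chord at distance $d$ from the bottom, or from the top, has length
\[
\ell(d)=\ell(0)+\int_0^d\bigl(q(w-s)-q(s)\bigr)\,ds .
\]
Our assumptions imply that $\ell(0),\ell(j_0),\ell(j_1)\le1$. Note also that $\mu_e\ge2\alpha-\ell(0)$. For $s<w/2$ and $d\le w/2$, put
\[
\rho(s)=\lceil q(w-s)\rceil-\lfloor q(s)\rfloor\qquad\text{and}\qquad\Delta_d=\int_d^{w-d}\Bigl(1-\frac1{|y(s)|}\Bigr)ds.
\]
The function $\rho$ is nonincreasing and nonnegative, and $m=\alpha+w-\Delta_0$. Rounding a slope changes it by at most $1-1/|y|$, so
\begin{equation} \label{chord}
\ell(d)\ge m-w+(\ell(0)-\alpha)+\Delta_d+\int_0^d\rho .
\end{equation}

\begin{definition}
The basis is {\it good} if $0<\sigma_y<2$, if $\rho(s)\ge2$ for $s<\max\{j_0,j_1\}$, and if $\rho(s)\ge3$ for $s<\min\{j_0,j_1\}$.
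\end{definition}

The reduction to three directions in the next proof resembles one used by Soprunov and Soprunova \cite[Proposition 3.1]{SS}.

\begin{lemma} \label{5.2}
There is a good basis.
\end{lemma}

\begin{proof}
Call a basis {\it normal} if $e,t\in\C$, $m-1\le\sigma_y\le1$ and $\sigma_x+\sigma_y\ge m$.

To find one, consider the weights $\mu'$ on the nonzero lattice points in the convex hull of $0$ and the support of $\mu$ which have mass at least $m$ and satisfy $\sum\mu'_vv=\sum\mu_vv$ and $Z(\mu')\subset Z$. They form a compact set. Choose one minimizing $\sum\mu'_v|v|^2$. Suppose that $v,v'$ are in its support (possibly $v=v'$), and that $u=sv+s'v'$ is a lattice point other than $0,v,v'$, where $s,s'\ge0$ and $s+s'\le1$. Moving small weights $s\eta$ from $v$ and $s'\eta$ from $v'$ to a weight $\eta$ on $u$ would contradict minimality. So the support consists of primitive vectors, any two of which form a basis. It is not a single vector, as $m>1$. Hence $\mu'$ consists of weights $\mu_1,\mu_2,\mu_3\le1$ on $e,t,e+t$, for a basis $(e,t)$ in $\C$. As $Z$ contains $(\min\{\mu_1,\mu_2\}+\mu_3)(e+t)$, we may assume $\mu_2+\mu_3\le1$. This basis is normal.

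For a normal basis, we have $j_1\le j_0$, and $q(s)<0$ for $s<j_0$. If $j_0=0$, it is good. If $j_0>0$, let $c$ be the right limit of $q$ at $w-j_0$. We first prove the following assertion.

\begin{enumerate}
\item[{\bf A.}] Every normal basis with $j_0>0$ has $c\ge0$.
\end{enumerate}

Suppose $c<0$. On the interval $j_0<s<w-j_0$, of length $\sigma_y$, we then have $1/y\le-q$, and the integral of $-q$ is $\ell(j_0)-\sigma_x\le1-\sigma_x$. So $\sigma_y-\Delta_{j_0}\le1-\sigma_x$, and the mean of $q$ on this interval lies strictly between $-1$ and $0$. Since $w=\sigma_y+2j_0$, inequality \eqref{chord} gives
\[
\int_0^{j_0}(2-\rho)\ge m-2+\sigma_x\ge2m-2-\sigma_y>1-\sigma_y.
\]
As $\rho(s)\ge1$ for $s<j_0$, we get $\rho(s)=1$ for some $0<s<j_0-(1-\sigma_y)$. Thus $Z$ extends above height $1$, and $-1\le q\le0$ between $s$ and $w-s$. Therefore $\lambda_-(1)<0<\sigma_x-(1-\sigma_y)\le\lambda_+(1)$, so $t$ is an interior point of $Z$. This contradiction proves {\bf A}.

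\smallskip
Now let $(e,t)$ be normal and not good. We show that $(t,e)$ is good, marking its data by primes. If $q(s)\ge-1$ for some $s<j_0$, then $e-t\in\C$. If $q'(s)\ge-1$ for some $s<j_0'$, then $t-e\in\C$. These cannot both happen.

\smallskip\noindent
CASE 1: \ $c=0$.

Then $\langle x^+\rangle=\ell(j_0)\le1$, so $(t,e)$ is normal and $j_1'=0$. Suppose it is not good. Then $\rho'(s)\le1$ for some $s<j_0'$, and {\bf A} forces $c'=0$ and $q'(s)\ge-1$. From $c'=0$ we get $j_1=0$ in the same way. So the same reasoning gives $q(s)\ge-1$ for some $s<j_0$, a contradiction.

\smallskip\noindent
CASE 2: \ $c>0$.

Then $\rho(s)\ge2$ for $s<j_0$, so $\rho(s)=2$ for some $s<j_1$. Thus $-1\le q\le1$ between $s$ and $w-s$, and consequently $q'<-1$ up to $j_0'$. As before, $\lambda_+(1)\ge\sigma_x-(1-\sigma_y)>0$. Since $t\in\C$, we have $q\le0$ just after $j_0$, so $\lambda_-(1)<1$. Hence $0\le\lambda_-(1)\le\lambda_+(1)\le1$.

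Let $p$ be the sum of $\mu_vx(v)$ over the vectors with $x,y>0$, and let $r$ be this sum over the vectors with $y<0$. The top side of $Z$ runs from $x=p-j_0'$ to $x=p-j_0'+\ell(0)$. Above height $1$, $\lambda_-$ increases and $\lambda_+$ decreases. So
\[
j_0'\le p\qquad\text{and}\qquad p-j_0'+\ell(0)\le1.
\]
Moreover, $r+\ell(0)<\ell(j_0)\le1$. As $\langle x^+\rangle=r+\ell(0)+p$, we get $j_1'\le\min\{p,\,j_0'+r\}$ and $\sigma_x<2$. Finally, $q'$ is negative on an initial interval of length $j_0'+r$, and positive on a final interval of length $p$. So $\rho'\ge2$ up to $j_1'$ and $\rho'\ge3$ up to $j_0'$, as required.
\end{proof}

If $0\le\sigma_y\le2$, let $d_0$ be the largest $d\le w/2$ with $\ell(d)\le1$, and put $h_0=w/2-d_0$. Then $d_0\ge\max\{j_0,j_1\}$, and all horizontal chords at distance less than $h_0$ from the center of $Z$ are longer than $1$.

\begin{proposition} \label{5.3}
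There is a basis $(e,t)$ with $\mu_e>0$ and one of the following properties.
\begin{enumerate}
\item[1.] We have $0<\sigma_y<2$, some vector of the support has $|y|=1$,
\[
d_0+\ell(0)-\alpha\le\kappa,\qquad 3h_0+\tfrac12\min\{\sigma_y,2-\sigma_y\}>1,
\]
and $\ell(d_1)+\ell(d_2)>1$ whenever $\max\{j_0,j_1\}\le d_1\le d_0$ and $\max\{0,w-1-d_1\}\le d_2\le d_1$.
\item[2.] There is a weight $0\le\varphi\le\mu$, supported on vectors with $-y<x<0$, such that
\[
\sum\varphi_v|x(v)|<\tfrac1{12},\qquad\alpha-\sum\varphi_v|x(v)|\ge1-\kappa,\qquad\beta+\sum\varphi_v\ge1-\kappa,
\]
where $\beta$ is the mass of $\mu$ on $\N t$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose first that some good basis has $\rho(s)\ge1$ for all $s<d_0$. Put $b=1+j_0+j_1-w\ge0$. For $\max\{j_0,j_1\}\le d\le d_0$, we have $\int_0^d\rho\ge d+j_0+j_1$, and \eqref{chord} gives
\[
\ell(d)\ge m-1+b+d+(\ell(0)-\alpha)+\Delta_d .
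\]
Hence $b+d_0+(\ell(0)-\alpha)+\Delta_{d_0}\le\kappa$. If no vector had $|y|=1$, then $\Delta_{d_0}\ge w/2-d_0\ge(1-b)/2-d_0$, which is impossible. Since $1-\sigma_y=b+j_0-j_1$,
\[
3h_0+\tfrac12(1-|1-\sigma_y|)\ge2-2b-3d_0\ge2-3\kappa>1.
\]
Next, $\ell(d_1)+\ell(d_2)\ge(m-1+d_1)+(m-w+d_2)\ge2m-2>1$. Finally, $\alpha\ge m-w\ge m-1-2d_0$, so $\mu_e\ge\alpha-(\kappa-d_0)\ge1-3\kappa>0$. Thus item 1 holds.

Otherwise, a good basis has $\rho(s)=0$ for some $s<d_0$. Then $q$ equals an integer $c$ between $s$ and $w-s$, and $\langle|x-cy|\rangle=\ell(s)\le1$. We pass to a basis whose second coordinate is $\pm(x-cy)$. So now $w\le1$, $j_1=0$ and $\alpha\ge1-\kappa$. We choose the signs so that $\sigma_y\ge0$ and $e\in\C$, and then $\mu_e>1/3$. If $\rho(s)\ge2$ for all $s<j_0$, then \eqref{chord} gives $\sigma_y\ge m-1$, so the basis is good. Thus two cases remain.

\smallskip\noindent
CASE 1: \ $\rho(s)=0$ for some $s<d_0$.

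As above, we can change $t$ so that $\langle|x|\rangle\le1$ and $t\in\C$. Item 2 holds with $\varphi=0$.

\smallskip\noindent
CASE 2: \ $\rho\ge1$ up to $d_0$, and $\rho(s)=1$ for some $s<j_0$.

Change $t$ so that $-1\le q\le0$ between $s$ and $w-s$. The vectors lying between $d_0$ and $w-d_0$ then have $-y<x\le0$. Let $\varphi$ be the part of $\mu$ which lies there and has $x\ne0$. Then $\sum\varphi_v|x(v)|\le\Delta_{d_0}$, and \eqref{chord} gives
\[
d_0+\ell(0)-\alpha\le\kappa\qquad\text{and}\qquad\Delta_{d_0}\le1-m+w/2+h_0<h_0-\tfrac16 .
\]
So one of the vectors between $d_0$ and $w-d_0$ has $y=1$, and it must be $t$. If $h_0>1/4$, then item 1 holds, because $\sigma_y/2=w/2-j_0\ge h_0$ and $\ell\ge\alpha>2/3$.

Let $h_0\le1/4$, so that $\Delta_{d_0}<1/12$. As $q\le0$ before $d_0$ and $q\ge0$ after $w-d_0$, we have $\sum(\mu_v-\varphi_v)|x(v)|=\ell(d_0)\le1$. Hence $\beta+\sum\varphi_v\ge m-1$. Also $\alpha=m-w+\Delta_0\ge m-1+\Delta_{d_0}$, so item 2 holds.
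\end{proof}

\section{Proof of the Theorem} \label{6}

We saw in Section \ref{2} that (a) and (b) are sufficient. For the converse, we first find a standard representation with an approximate multiplicity bound, and then make the bound exact.

\begin{proposition} \label{6.1}
Let $0<\delta<\varepsilon$, let $n$ be large, and let $S\in\A(G)$ with $|S|=2n-1-k\ge(\frac53+\varepsilon)n$. Then $S$ has a standard representation such that
\begin{enumerate}
\item[(i)] $j\le2k+5\delta n$ \ and \ $\vp_{e_1}(S)\ge n-2k-5\delta n$, \ or
\item[(ii)] $j\le k+5\delta n$ \ and \ $\vp_{e_1}(S)\ge n-3k+\Delta(S)-5\delta n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose there are counterexamples with $n\to\infty$. We pass to subsequences of these $n$ whenever convenient. Item 1 of Proposition \ref{4.2} gives (i) by \eqref{count}, so item 2 holds. Write $S=ME$. We may assume that the support of $M$ in $\Z^2$ is fixed and that $\vp_v(M)/n\to\mu_v>0$ on it. The mass $2-\kappa$ of $\mu$ satisfies $\kappa\le k/n+\delta+o(1)$, so $\kappa<1/3$.

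As in STEP 2 of the proof of Proposition \ref{4.2}, the support spans a pointed cone. The rounding argument given there also shows that, for a compact subset $Z'$ of the interior of $Z=Z(\mu)$ and large $n$, every lattice point of $nZ'$ is the sum of a nonempty proper subsequence of $M$. Consequently,
\begin{equation} \label{hole}
\begin{gathered}
\text{if $J\t E$ and $\sigma(J)/n\to\gamma$ modulo $\Z^2$,}\\
\text{then $\gamma+Z$ has no interior lattice point.}
\end{gathered}
\end{equation}
So Section \ref{5} applies. We identify bases of $\Z^2$ with their images in $G$.

\medskip\noindent
{\bf CLAIM A:} {\it Let $(e,t)$ be a basis such that $\mu_e>0$ and some vector $u$ of the support has $|y|=1$. Suppose that $y$ extends to a lift on $S$ with $y(S)=n$, $j=y^-(S)<n/2$ and $j/n\to d_1<w$, and that $\ell(d_1)+\ell(d_2)>1$ whenever $\max\{0,w-1-d_1\}\le d_2\le d_1$. Then $y$ is part of a standard representation for large $n$.}

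\medskip
We check the hypotheses of Lemma \ref{3.1}. Let $Z_M$ be the zonogon whose weights are the multiplicities in $M$. Every point of $Z_M$ of integer height $s$ is within bounded distance of a subsum of height $s$. Indeed, round its coefficients in the direction that lowers the height, and then raise the height to $s$ by changing the coefficient of $u$. If that coefficient reaches the end of its range, continue with other vectors until the height is at least $s$, and step back with $u$.

Apply this to $M$ with a large but bounded number of copies of $e$ removed, and use these copies to fill the gaps. It follows that $X(s)$ is a nonempty interval for all $s\in[-y^-(M),y^+(M)]$, with endpoints within bounded distance of those of the chord of $Z_M$. Also $\min X(0)=0$, as the cone is pointed.

The height $s_0$ is at distance $j$ from the bottom of $Z_M$. Since $y^+(E)=n+j-y^+(M)$, each $s_3\in\mathcal I$ is at a distance between $\max\{0,|y|(M)-n-j\}$ and $j$. By convexity, both expressions in \eqref{square} are at least the sum of the chord lengths at $s_0$ and $s_3$, up to a bounded error. So they exceed $n$ for large $n$, which proves CLAIM A.

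\medskip\noindent
CASE 1: \ Item 1 of Proposition \ref{5.3} holds.

For $J\t E$, let $\tilde y(J)$ be the integer in the class of the second coordinate of $\sigma(J)$ for which
\[
\eta(J)=\frac{\tilde y(J)+y(M)/2}{n}
\]
satisfies $0\le\eta(J)<1$. By \eqref{hole} and the definition of $h_0$, we have $h_0-o(1)\le\eta(J)\le1-h_0+o(1)$ uniformly in $J$. The empty sequence has $\tilde y=0$, while $\tilde y(E)=n-y(M)$ and $\eta(E)\to1-\sigma_y/2$. If $E=J_1J_2J_3$, then $\tilde y(J_1)+\tilde y(J_2)+\tilde y(J_3)=\tilde y(E)+in$ for an integer $i$, and
\[
\eta(J_1)+\eta(J_2)+\eta(J_3)+\eta(E)=2+i.
\]
The left side lies strictly between $1$ and $3$ by Proposition \ref{5.3}, so $i=0$. Hence $\tilde y$ is additive, and it extends $y$ to a lift on $S$ with $y(S)=n$.

Taking for $J$ the terms of $E$ of negative height gives $j\le(d_0+o(1))n$. Also $j\ge y^-(M)$ and $j\ge y^+(M)-n$. So $\max\{j_0,j_1\}\le d_1\le d_0\le\kappa$, and CLAIM A gives a standard representation. Since $\alpha-\mu_e\le\ell(0)-\alpha\le\kappa-d_0$, we have $|S_0|\le\vp_{e_1}(S)+(\kappa-d_0+\delta+o(1))n$. By \eqref{count},
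\[
\Delta(S)\le\vp_{e_1}(S)-n+k+(\kappa+d_0+\delta+o(1))n,
\]
and (ii) holds, a contradiction.

\medskip\noindent
CASE 2: \ Item 2 of Proposition \ref{5.3} holds.

Here $\alpha>2/3$ and $\beta>7/12$, so $\mu_e>1/3$ and $\mu_t>1/6$. Let $B\t M$ consist of all terms of $M$ on the two axes and $(\varphi_v-o(1))n$ copies of each $v$ with $\varphi_v>0$. Write its sum in $\Z^2$ as $(n-a,n-b)$. Then $a,b\le(\kappa+o(1))n<n/3$. Group each term of $B$ with $x<0$ together with $|x|$ copies of $e$, so that the sum is a multiple of $t$. A positive proportion of the copies of $e$ remains, and hence the subsums of $B$ cover $[0,n-a]\times[0,n-b]$. As $S\in\A(G)$, we have $a,b\ge1$, and Lemma \ref{3.2} applies to $B^{-1}S$.

So the lifts by least absolute residues satisfy $y(S)=n$ and $y^-(S)\le b$, or else $x(S)=n$ and $x^-(S)\le a+x^-(B)$. Note that $x^-(B)<n/12$ and $x^-(B)=x^+(B)-(n-a)\le a+O(1)$. Further, $\mu_e\ge2\alpha-1\ge1-2\kappa$, and $y(B)<n$ gives $\mu_t\ge2(\beta+\sum\varphi_v)-1\ge1-2\kappa$.

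Interchanging $e$ and $t$ if necessary, we obtain $y(S)=n$, $j<n/2$ and $j\le(2\kappa+o(1))n$. Moreover, $w$ and all horizontal chords exceed $7/12$. So CLAIM A applies and (i) holds, a contradiction.
\end{proof}

\medskip
\centerline{\bf The Multiplicity of $e_1$}
\medskip

Apply Proposition \ref{6.1} with $\delta=\varepsilon/3000$, and suppose that $\vp_{e_1}(S)<n-1-3k$. In case (i), we get $k\le5\delta n$ and $j\le15\delta n$. In case (ii), we get $\Delta(S)\le5\delta n$. So in both cases $\min\{\Delta(S),3j\}\le45\delta n$ and $j\le k+15\delta n$. By \eqref{count},
\[
|S_0|\ge n-1-3k-30\delta n\ge(3\varepsilon-30\delta)n>150\cdot45\,\delta n.
\]
Proposition \ref{3.4} now gives a standard representation with $\vp_{e_1}(S)\ge n-1-3k$.

\medskip
\centerline{\bf Optimality of the Range}
\medskip

Let $n\equiv5\bmod6$ be large, let $(f_1,f_2)$ be a basis of $G$, and put
\[
g=\tfrac{n+1}3f_1+\tfrac{n+1}2f_2\qquad\text{and}\qquad S=f_1^{(2n-4)/3}f_2^{n-2}g^4 .
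\]
This is a zero-sum sequence of length $\frac{5n+2}3$. A zero-sum subsequence with one, two or three copies of $g$ would need $\frac{2n-1}3$ copies of $f_1$, $n-1$ copies of $f_2$, or $n-1$ copies of $f_1$, respectively. Hence $S\in\A(G)$.

Let $\chi\ne0$ be a character with a lift $y$ such that $y(S)=n$ and $|y|(S)\le2.3n$. Put $p=\bar\chi(f_1)$ and $q=\bar\chi(f_2)$. These are bounded, and the sum of $|\bar\chi|$ over the terms of $S$ is
\[
\Bigl(\tfrac23|p|+|q|+4\bigl\|\tfrac p3+\tfrac q2\bigr\|\Bigr)n+O(1),
\]
where $\|\cdot\|$ is the distance to the nearest integer. The bracket is at least $7/3$ unless $\pm(p,q)$ is $(1,0)$, $(3,0)$ or $(0,2)$. In those cases, the least absolute residues all have the same sign and add up to $\pm2n$. So $y$ differs from $\bar\chi$ on some term, which adds at least $n/3-O(1)$ to $|y|(S)$. Thus there is no such $y$, and in particular (a) cannot be satisfied. This completes the proof of the Theorem. \qed

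\section{Proof of the Corollary} \label{7}

1. By Proposition \ref{4.2} with $\delta=10^{-3}$, and by \eqref{count}, there is a $c_1>0$ such that $\mathsf h(S)\ge c_1n$ whenever $n$ is large and $|S|\ge1.65n$. This proves the bound when $0<n-1-3k\le c_1n$. When $n-1-3k>c_1n$, the Theorem applies with $\varepsilon=c_1/4$.

For the sharpness, let $0\le k\le\frac{2n-6}{11}$, put $r=\lfloor\frac{n-k}3\rfloor$, and consider
\[
S=e_1^{n-1-3k}(-e_2)^k(e_1+e_2)^{r}(2e_1+e_2)^{n-1-2r}(3e_1+e_2)^{r+k+1}.
\]
This sequence has length $2n-1-k$, and its coordinates add up to $(3n,n)$. A nonempty subsequence of height $0$ contains at most $k$ units, so it has $1\le x\le n-1$. Thus the representation is standard and $S\in\A(G)$. All other multiplicities are at most $\frac{n+2k+3}3\le n-1-3k$, so $\mathsf h(S)=n-1-3k$. By \eqref{count}, a standard representation with $j=0$ would give a multiplicity of at least $n-1-2k$. So, for $k\ge1$, every standard representation of this sequence involves negative heights.

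\smallskip
2. Let $\varepsilon=1/6$ and $\delta=10^{-4}$. There is an $n_1$ such that, for $n\ge n_1$ and $k\le\delta n$, Proposition \ref{6.1} gives a standard representation with $j\le7\delta n$. Then $|S_0|>n/2>450j$, and Proposition \ref{3.4} yields the assertion. Put $c=\min\{\delta,1/n_1\}$. If $n<n_1$ and $k\le cn$, then $k=0$, and the assertion follows from Lemma \ref{2.1}.3. \qed

\end{document}
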